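# Monotone systems without doubling, continuity or density conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that monotone elliptic and parabolic systems of Musielak–Orlicz growth have weak solutions, with no Δ₂ or ∇₂ condition, no regularity in the independent variables, no density of smooth functions and no potential. The results also cover multivalued laws, and odd operators that are not controlled by any N-function. They give existence for the interface problem of Bathory, Bulíček and Souček without its structural hypotheses. They also give existence for unsteady non-Newtonian fluids in Ladyzhenskaya's range, with no upper growth bound. An example shows that in this generality the energy identity can fail for every finite-energy solution.

## 1. The problem and previous results

Consider $\operatorname{div}A(x,\nabla u)=\operatorname{div}f$ for vector-valued $u$, with $A(x,\cdot)$ monotone. For power growth, existence is the theorem of Minty and Browder; see [20]. For general growth, the standard hypothesis is
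$$A(x,\xi)\cdot\xi\ \ge\ c\,\big(M(x,\xi)+M^*(x,A(x,\xi))\big)-h(x), \tag{1}$$
where $M$ is an N-function, $M^*$ is its conjugate and $h\in L^1$. The basic question is whether (1) alone gives existence. To my knowledge, the general existence theorems all add one of the following assumptions.

* **Doubling.** Either $M$ or $M^*$ satisfies Δ₂. See Bulíček, Gwiazda, Kalousek and Świerczewska-Gwiazda [4], and Bathory, Bulíček and Souček [3] for problems with an interface.
* **Density.** Smooth functions are modularly dense. This is ensured by independence of $x$, as in Gossez [17], or by a balance condition of log-Hölder type. See [18], the monograph [9], and Chlebicka, Karppinen and Li [11].
* **A potential.** The operator $A$ is a gradient, so that one can minimize [3].

For parabolic equations, balance conditions are imposed in $(t,x)$ in [10], and only in $x$ in [6]. Alkhutov and Zhikov [2] treat measurable exponents $p(t,x)$ bounded away from $1$ and $\infty$.

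For unsteady fluids in dimension $n$, [19] assumes $M^*\in\Delta_2$, and [7] treats bounded exponents $p(t,x)\ge\frac{3n+2}{n+2}$ that are log-Hölder in $x$. Under power-type bounds with different upper and lower exponents there are also methods based on regularity [12] and on compensated compactness [26].

We show that none of the three additional assumptions is needed.

Doubling and density are used to prove an energy identity, which then identifies the limit of approximate solutions. Section 7 shows that this identity is false in general, so we argue differently. We enlarge the set of test pairs to a maximal family, in general nonlinear, inside the domain of a convexified energy. We then construct a relaxed solution compatible with the whole family. By maximality it belongs to the family, so it can be tested against itself. This forces the constitutive law.

The convexified energy is the conjugate of Fitzpatrick's function [16], studied in [8, 22]. Lemma 7 below is an extension lemma in the tradition of Kirszbraun, Minty [21] and Debrunner–Flor [13], proved by the minimax method familiar from [24]. The new step is the maximality argument.

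## 2. Results

### Setting

Let $(X,\mu)$ be a finite measure space. For $z=(e,s)$ and $z'=(e',s')$ in $\mathbb R^m\times\mathbb R^m$, put
$$q(z)=e\cdot s,\qquad [z,z']=e\cdot s'+e'\cdot s .$$
Then $q(z-z')=q(z)-[z,z']+q(z')$. The dimension $m$ may take different values on finitely many pieces of $X$. The letter $h$ denotes nonnegative integrable functions, which may change from line to line. Pointwise statements hold for a.e. $x$, and we usually suppress $x$.

A *law* is a measurable family of maximal monotone sets $G(x)\subset\mathbb R^m\times\mathbb R^m$. Monotone means that $q(a-a')\ge0$ for $a,a'\in G(x)$.

By Minty's theorem [21], for each $w=(\eta,\tau)$ there is exactly one point $J(x,w)=(e,s)\in G(x)$ with $e+s=\eta+\tau$. The map $J(x,\cdot)$ is continuous and onto $G(x)$, and
$$q(J(x,w)-w)=-|e-\eta|^2\le0. \tag{2}$$
Measurability of $G$ means that each $J(\cdot,w)$ is measurable. Graphs of monotone Carathéodory maps, and their inverses, are laws.

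We make two assumptions throughout.

**(C) Coercivity.** For every $R>0$ there is $h_R$ such that $q(a)\ge R|a|-h_R$ for all $a\in G$.

**(S) Weak symmetry.** There are $K\ge1$ and $h$ such that $-[a,a']\le K\big(q(a)+q(a')\big)+h$ for all $a,a'\in G$.

A *finite-energy pair* is a field $(e,s)\in L^1$ with $(e(x),s(x))\in G(x)$ a.e. and $e\cdot s\in L^1$.

Data and test fields come from two vector spaces. A measurable field $\eta$ belongs to $\mathcal E_1$ if for every $\varepsilon>0$ there is $h$ such that
$$|s\cdot\eta(x)|\le\varepsilon\, e\cdot s+h(x)\qquad\text{for all }(e,s)\in G(x).$$
The space $\mathcal E_2$ is defined in the same way, with $|e\cdot\eta(x)|$ on the left. Both contain $L^\infty$, by (C). We put $\mathcal E=\mathcal E_1\times\mathcal E_2$.

The assumptions hold for the following two classes, as we check in Section 3.

**Musielak–Orlicz laws.** Let $M\ge0$ be a Carathéodory function, even and convex in $\xi$, with $M(x,0)=0$. Assume that $M(\cdot,\xi)$ and $M^*(\cdot,\xi)$ are integrable for each fixed $\xi$. This is the standing requirement that bounded fields belong to the function spaces. Suppose that, for some $c\in(0,1]$,
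$$e\cdot s\ge M(x,ce)+M^*(x,cs)-h(x)\qquad\text{on }G(x). \tag{MO}$$
This includes (1), and also the separate growth and coercivity conditions used in [11].

Then (C) and (S) hold, and finite-energy pairs lie in $L^M\times L^{M^*}$. Moreover $E^M\subset\mathcal E_1$ and $E^{M^*}\subset\mathcal E_2$, where
$$E^M=\{\eta: M(\cdot,\lambda\eta)\in L^1\text{ for all }\lambda\}.$$

**Odd operators.** Let $A$ be a monotone Carathéodory map with $A(x,-\xi)=-A(x,\xi)$. Suppose that, uniformly in $x$, $A$ is bounded on bounded sets and $A(x,\xi)\cdot\xi/|\xi|\to\infty$ as $|\xi|\to\infty$. Then (C) and (S) hold. No relation between the upper and lower growth of $A$ is required.

### Stationary problems

**Theorem 1.** Let $V\subset\mathcal E_1$ and $W\subset\mathcal E_2$ be subspaces with $\int v\cdot\tau=0$ for all $v\in V$ and $\tau\in W$. To every datum $d=(\eta,f)\in\mathcal E$ one can assign a finite-energy pair $z_d=(e,s)$ such that
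$$\int(s-f)\cdot v=0\quad(v\in V),\qquad \int(e-\eta)\cdot\tau=0\quad(\tau\in W), \tag{3}$$
$$\int(s-f)\cdot(e-\eta)\le0. \tag{4}$$
Moreover, $\int q\big((z_d-d)-(z_{d'}-d')\big)\le0$ for any two data $d,d'$.

**Corollary 2.**

(a) Let $X=\Omega\subset\mathbb R^n$ be any bounded open set, and let $\mathbb R^m=\mathbb R^{N\times n}$. Let $u_0\in W^{1,1}$ with $\nabla u_0\in\mathcal E_1$, and let $f\in\mathcal E_2$. Then there is a finite-energy pair $(\nabla u,s)$ with $u\in u_0+W_0^{1,1}(\Omega;\mathbb R^N)$ such that
$$\int_\Omega(s-f)\cdot\nabla\varphi=0,\qquad\int_\Omega(s-f)\cdot\nabla(u-u_0)\le0$$
for all $\varphi\in W^{1,1}_0$ with $\nabla\varphi\in\mathcal E_1$.

(b) Consider the interface problem of [3], with N-functions integrable in $x$ as above. Both its primal and its flux formulation have variational weak solutions, in the sense of [3, Definitions 2.2 and 2.4], without any of the hypotheses (Δ), (Π), (Π)\*. When the constitutive maps of the two formulations are mutually inverse, a single pair of potential and flux solves both.

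### Evolution problems

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Put $\Omega_t=(0,t)\times\Omega$ and $X=\Omega_T$. We treat two settings together.

* **Parabolic systems.** Here $\mathcal V=C_c^\infty(\Omega;\mathbb R^N)$, $D=\nabla$ and $p=1$. Nothing is assumed beyond (C) and (S).
* **Fluids.** Here $\mathcal V$ consists of the divergence-free fields in $C_c^\infty(\Omega;\mathbb R^n)$, $D$ is the symmetric gradient, and $\mathbb R^m$ is the space of symmetric matrices. We also assume $e\cdot s\ge c|e|^p-h$ on $G$, for some $c>0$ and $p>\frac{2n}{n+2}$.

Let $H$ and $V_p$ be the closures of $\mathcal V$ in $L^2$ and in $W^{1,p}_0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for Hilbert products and norms.

**Theorem 3.** In either setting, to every $(u_0,f)\in H\times\mathcal E_2$ one can assign a function $u\in C_{\rm weak}([0,T];H)\cap L^p(0,T;V_p)$ and a finite-energy pair $(Du,s)$ such that, for all $t\in[0,T]$ and $\chi\in\mathcal V$,
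$$\langle u(t),\chi\rangle+\int_{\Omega_t}(s-f)\cdot D\chi=\langle u_0,\chi\rangle, \tag{5}$$
$$\tfrac12\|u(t)\|^2+\int_{\Omega_t}(s-f)\cdot Du\le\tfrac12\|u_0\|^2. \tag{6}$$
The solutions assigned to any two data satisfy, for all $t$,
$$\tfrac12\|u(t)-u'(t)\|^2+\int_{\Omega_t}(s-s')\cdot D(u-u')\le\tfrac12\|u_0-u_0'\|^2+\int_{\Omega_t}(f-f')\cdot D(u-u'). \tag{7}$$

In particular, the solution operator is an $L^2$-contraction in the initial value.

**Theorem 4.** In the fluid setting, let $p\ge\frac{3n+2}{n+2}$. For every $(u_0,f)\in H\times\mathcal E_2$, the generalized Navier–Stokes system has a weak solution. That is, there are $u\in C_{\rm weak}([0,T];H)\cap L^p(0,T;V_p)$ and a finite-energy pair $(Du,s)$ satisfying (6) and
$$\langle u(t),\chi\rangle+\int_{\Omega_t}(s-u\otimes u-f)\cdot D\chi=\langle u_0,\chi\rangle\qquad(t\in[0,T],\ \chi\in\mathcal V).$$

For example, Theorem 4 applies to every bounded measurable exponent $p(t,x)\ge\frac{3n+2}{n+2}$.

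**Limits of the results.** Uniqueness among all weak solutions is not claimed. For homogeneous doubling growth, Lipschitz truncation reaches $p>\frac{2n}{n+2}$ in the Navier–Stokes system [5, 15], and Theorem 4 does not cover that larger range. I do not know whether (S), which is automatic in the two classes above, can be dropped.

## 3. Preliminaries

### The two classes

Assume (MO). Young's inequality and the evenness of $M$ give
$$|s\cdot\eta|\le\varepsilon M^*(cs)+\varepsilon M\big(\eta/(c\varepsilon)\big).$$
Hence $E^M\subset\mathcal E_1$, and likewise $E^{M^*}\subset\mathcal E_2$. Applying these inclusions to the constant coordinate vectors gives (C). Condition (S) follows from
$$c^2|e\cdot s'|\le M(ce)+M^*(cs')\le q(a)+q(a')+2h .$$

The conditions in [11] are $A(\xi)\cdot\xi\ge M(c_1\xi)-h$ and $c_2M^*(c_3A(\xi))\le M(c_4\xi)+h$. For $s=A(e)$ and any $\eta$, monotonicity gives
$$s\cdot\eta\le e\cdot s+A(\eta)\cdot(\eta-e). \tag{8}$$
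By Young's inequality,
$$c_1c_3\,A(\eta)\cdot(\eta-e)\le2M^*(c_3A(\eta))+M(c_1\eta)+M(c_1e).$$
So $s\cdot\eta\le C\big(e\cdot s+M(C\eta)\big)+h$. Taking the supremum over $\eta$ yields $M^*(s/C^2)\le e\cdot s+h$. Averaging this with the coercivity condition gives (MO).

For an odd operator, $-a'\in G$ whenever $a'\in G$. Thus $q(a+a')\ge0$, which is (S) with $K=1$. Coercivity gives $R|e|\le e\cdot s+C_R$ for every $R$. Taking the supremum over $|\eta|=R$ in (8) then gives $R|s|\le2\,e\cdot s+C_R'$. These two bounds imply (C).

### The convexified energy

Define
$$F(x,w)=\sup_{a\in G(x)}\big([a,w]-q(a)\big),\qquad P(x,z)=\sup_{w}\big([z,w]-F(x,w)\big).$$
By (C), $F(x,w)\le h_R(x)$ for $|w|\le R$. So $F(x,\cdot)$ is finite and convex, hence continuous. The first supremum may be restricted to the points $J(x,w')$ with $w'$ rational, and the second to rational $w$. Therefore $P$ is jointly measurable, and it is convex and lower semicontinuous in $z$.

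**Lemma 5.**

(a) We have $q\le F\le P$. Moreover, $P(z)=q(z)$ if and only if $z\in G$.

(b) We have $P(z)\ge R|z|-h_R$. For $d\in\mathcal E$ and $\varepsilon>0$ there is $h$ such that $|[z,d]|\le\varepsilon P(z)+h$ for all $z$.

(c) For all $z,z'$,
$$-K\big(P(z)+P(z')\big)-h\le[z,z']\le P(z)+P(z').$$

*Proof.* We have $F(w)-q(w)=\sup_{a\in G}\big(-q(a-w)\big)$. This is nonnegative by (2). By maximal monotonicity, it vanishes exactly when $w\in G$. Restricting the supremum defining $P$ to $w\in G$ therefore gives $P\ge F$. For $a\in G$, the definition of $F$ gives $P(a)\le q(a)$. This proves (a).

Suppose that $[a,w]\le q(a)+\beta$ for all $a\in G$. Then $F(w)\le\beta$, and so $[z,w]\le P(z)+\beta$ for all $z$. Applying this observation to (C) and to the definition of $\mathcal E$ gives (b). For (c), apply it first in $a$ and then in $a'$ to the inequalities
$$[a,a']\le q(a)+q(a'),\qquad -K^{-1}[a,a']\le q(a)+q(a')+h/K.\qquad∎$$

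Put
$$I(z)=\int P(x,z(x)),\qquad\mathcal D=\{z\in L^1: I(z)<\infty\},\qquad\mathcal W=\mathcal E\cup(\mathcal D+\mathcal E).$$
The set $\mathcal D$ is convex. By (2) and Lemma 5 it contains $a_0=J(\cdot,0)$. Also $\mathcal W+\mathcal E=\mathcal W$.

The function $[z,z']$ is integrable whenever $z,z'\in\mathcal D\cup\mathcal E$. If one of the two lies in $\mathcal D$, this follows from Lemma 5(b) or (c). If $(\eta,\tau)\in\mathcal E$, then $\pm\eta\cdot\tau\le F(\eta,\pm\tau)\le h$. This settles the remaining case, and it also shows that $\mathcal E\subset L^1$. Hence
$$Q(w)=\int q(w)$$
is a finite quadratic form on the linear span of $\mathcal W$.

For $z\in\mathcal D$ define the *defect*
$$\delta(z)=I(z)-Q(z)\ge0 .$$
It vanishes exactly when $z$ is a finite-energy pair. Finally, put
$$\gamma(z,w)=P(z)-[z,w]+q(w)=(P-q)(z)+q(z-w).$$
The first expression shows that $\gamma$ is convex in $z$. The second gives $\int\gamma(z,w)=\delta(z)+Q(z-w)$. By Lemma 5(b), for each $d\in\mathcal E$,
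$$\gamma(z,d)\ge\tfrac12P(z)-h. \tag{9}$$

**Lemma 6.** The sets $\{I\le C\}$ are weakly compact in $L^1$. For $w\in\mathcal W$ and measurable $Y\subset X$, the functional $z\mapsto\int_Y\gamma(z,w)$ is weakly lower semicontinuous on each of them.

*Proof.* By Lemma 5(b), these sets are bounded and uniformly integrable. They are convex, and they are closed by Fatou's lemma. The Dunford–Pettis theorem gives weak compactness.

Let $\varepsilon>0$. By Lemma 5(b),(c), the integrand $\gamma(z,w)+\varepsilon P(z)$ has an integrable lower bound independent of $z$. Its integral over $Y$ is convex and, by Fatou's lemma, norm lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous. As $\varepsilon\to0$, these integrals converge uniformly on $\{I\le C\}$. ∎

### An extension lemma

**Lemma 7.** Let $\mathcal H$ be a Hilbert space. Let $w_0\in\mathcal E$, $w_1,\dots,w_l\in\mathcal W$ and $v_i^\pm\in\mathcal H$ satisfy
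$$Q(w_i-w_j)+\tfrac12\|v_i^+-v_j^+\|^2\le\tfrac12\|v_i^--v_j^-\|^2\qquad(0\le i,j\le l).$$
Then for every $u^-\in\mathcal H$ there is $(z,u^+)\in\mathcal D\times\mathcal H$ such that, for all $i$,
$$g_i(z,u^+):=\int\gamma(z,w_i)+\tfrac12\|u^+-v_i^+\|^2-\tfrac12\|u^--v_i^-\|^2\le0 .$$

*Proof.* The functions $g_i$ are finite and convex on $\mathcal D\times\mathcal H$. By (9), the set $\{g_0\le1\}$ lies in the product of a sublevel set of $I$ and a closed ball. By Lemma 6, this product is weakly compact and every $g_i$ is weakly lower semicontinuous on it.

Suppose the conclusion fails. Then $\max_ig_i\ge\varepsilon$ everywhere, for some $\varepsilon>0$. In $\mathbb R^{l+1}$, separate the convex set
$$\{y:\ \text{there is }(z,u^+)\text{ with }y_i\ge g_i(z,u^+)\text{ for all }i\}$$
from $(-\infty,\varepsilon)^{l+1}$. This gives $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_ig_i\ge\varepsilon$ everywhere.

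Every quadratic form $\mathfrak q$ satisfies
$$\sum_i\lambda_i\mathfrak q(y-y_i)=\mathfrak q(y-\bar y)+\sum_{i<j}\lambda_i\lambda_j\mathfrak q(y_i-y_j),\qquad\bar y=\sum_i\lambda_iy_i .$$
Apply this to $\mathfrak q(w,v^+,v^-)=Q(w)+\frac12\|v^+\|^2-\frac12\|v^-\|^2$, with $y=(z,u^+,u^-)$ and $y_i=(w_i,v_i^+,v_i^-)$. The last sum is nonpositive by hypothesis. Choosing $u^+=\sum\lambda_iv_i^+$ and writing $\bar w=\sum\lambda_iw_i$, we obtain
$$\varepsilon\le\delta(z)+Q(z-\bar w)\qquad\text{for all }z\in\mathcal D. \tag{10}$$

Let $z_k=J(\cdot,\bar w)$ on $Y_k=\{|J(\cdot,\bar w)|\le k\}$, and $z_k=a_0$ elsewhere. Then $z_k\in\mathcal D$ and $\delta(z_k)=0$. By (2) and the integrability of $q(a_0-\bar w)$,
$$Q(z_k-\bar w)\le\int_{X\setminus Y_k}q(a_0-\bar w)\longrightarrow0 .$$
This contradicts (10). ∎

## 4. Stationary problems

**Proof of Theorem 1.** The form $Q$ vanishes on the vector space $V\times W$. By Zorn's lemma there is a set $\mathcal F$, with $V\times W\subset\mathcal F\subset\mathcal W$, that is maximal subject to
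$$Q(w-w')\le0\qquad(w,w'\in\mathcal F). \tag{11}$$
We use the same $\mathcal F$ for all data.

Fix $d\in\mathcal E$. For $w\in\mathcal F$ let
$$C_w=\Big\{z\in\mathcal D:\int\gamma(z,w+d)\le0\Big\}.$$
By (9) and Lemma 6, the sets $C_0\cap C_w$ are weakly compact. They have the finite intersection property, by Lemma 7 with $\mathcal H=\{0\}$. So there is $z\in\mathcal D$ with
$$\delta(z)+Q(z-d-w)\le0\qquad\text{for all }w\in\mathcal F. \tag{12}$$

Now $z-d\in\mathcal W$ and $\delta(z)\ge0$, so $\mathcal F\cup\{z-d\}$ still satisfies (11). By maximality, $z-d\in\mathcal F$. We may therefore take $w=z-d$ in (12), which gives $\delta(z)=0$. Thus $z_d:=z$ is a finite-energy pair.

For $\ell\in V\times W$ and every $\lambda\in\mathbb R$, (11) gives
$$Q(z-d)-\lambda\int[z-d,\ell]\le0 .$$
This yields (3) and (4). The inequality for two data is (11). ∎

**Proof of Corollary 2.** In both cases let $W$ be the annihilator of $V$ in $\mathcal E_2$. It contains every bounded field that annihilates $V$. By (3) and the Hahn–Banach theorem, $e-\eta$ then lies in the $L^1$-closure of $V$.

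(a) Take $V=\mathcal E_1\cap\nabla W^{1,1}_0$ and $\eta=\nabla u_0$. The space $\nabla W_0^{1,1}$ is closed in $L^1$ by Poincaré's inequality, so $e=\nabla u$ with $u\in u_0+W^{1,1}_0$.

(b) In [3], an interface $\Gamma$ splits $\Omega$ into two Lipschitz domains $\Omega_1,\Omega_2$. Each carries a part of the Dirichlet boundary $\Gamma_D$ of positive measure.

Take $X=\Omega\sqcup\Gamma$, with volume and surface measure. Let $G$ be the bulk law on $\Omega$ and the interface law on $\Gamma$. For the flux formulation, use the inverse graphs. Then (MO) holds.

Let $\mathcal P$ be the space of functions that are $W^{1,1}$ on each $\Omega_i$ and vanish on $\Gamma_D$. Let $\Lambda\varphi$ be the field equal to $\nabla\varphi$ on $\Omega$ and to the jump of $\varphi$ on $\Gamma$. By the Poincaré and trace inequalities, $\Lambda\mathcal P$ is closed in $L^1(X)$.

Let $\phi_0,j_0$ be the data of [3]. Apply Theorem 1 with
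$$V=\Lambda\mathcal P\cap E^M,\qquad\eta=(\nabla\phi_0,0),\qquad f=(j_0,0).$$
We obtain $e=\Lambda\phi$ with $\phi\in\phi_0+\mathcal P$. Put $j=s|_\Omega$. Testing (3) with $\Lambda(\varphi1_{\Omega_1})$, for Lipschitz $\varphi$ vanishing on $\partial\Omega$, identifies $s|_\Gamma$ with the normal trace of $j$.

The space $V$ is the primal test space $EP$ of [3], and $W$ contains the dual test space $EX$. Hence (3) and (4) give both variational inequalities in [3, Definitions 2.2 and 2.4]. ∎

## 5. Evolution problems

A *path* in a Hilbert space is a pair $\mathbf w=(w,v)$, where $w\in\mathcal W$ and $v$ is any function from $[0,T]$ to that space. Put
$$Q_t(\mathbf w)=\int_{\Omega_t}q(w)+\tfrac12\|v(t)\|^2 .$$
A set of paths is *dissipative* if $t\mapsto Q_t(\mathbf w-\mathbf w')$ is nonincreasing for any two of its members.

**Proposition 8.** Let $\mathcal T$ be a dissipative set of paths in $H$ that contains $0$. To every $(d,u_0)\in\mathcal E\times H$ one can assign a finite-energy pair $z$ and a function $u:[0,T]\to H$ with $u(0)=u_0$, so that $\mathbf y=(z-d,u)$ satisfies
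$$Q_t(\mathbf y-\mathbf w)\le Q_0(\mathbf y-\mathbf w)\qquad(0\le t\le T). \tag{13}$$
Here $\mathbf w$ is any member of $\mathcal T$, or the path assigned to any other datum.

*Proof.* Weak limits may lose kinetic energy. As in the theory of dissipative solutions (see [1]), we keep track of that energy as an extra unknown. We store the loss in an unused direction of a larger Hilbert space.

*Step 1: the maximal family.* Let $\mathcal H\supset H$ be a Hilbert space of dimension greater than the continuum $\mathfrak c$. Among the paths $(w,v)$ in $\mathcal H$ with $v(0)\in H$, choose a maximal dissipative set $\mathcal F\supset\mathcal T$.

By dissipativity, two members of $\mathcal F$ with the same $w$ and the same $v(0)$ coincide. So $\mathcal F$ has at most $\mathfrak c$ members. Let $\mathcal H_0$ be the closed span of $H$ and of all values $v(t)$ with $(w,v)\in\mathcal F$. It has dimension at most $\mathfrak c$, so there is a unit vector $\nu\perp\mathcal H_0$.

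*Step 2: a relaxed solution.* Fix $(d,u_0)$. We look for $z\in\mathcal D$, $\tilde u:[0,T]\to\mathcal H_0$ and $\kappa:[0,T]\to\mathbb R$ with
$$\tilde u(0)=u_0,\qquad\kappa(0)=\tfrac12\|u_0\|^2,\qquad\kappa\ge\tfrac12\|\tilde u\|^2,$$
such that
$$\int_{\Omega_t\setminus\Omega_r}\gamma(z,w+d)+\Big(\kappa-\langle\tilde u,v\rangle+\tfrac12\|v\|^2\Big)\Big|_r^t\le0 \tag{14}$$
for all $0\le r<t\le T$ and all $(w,v)\in\mathcal F$.

Consider first finitely many members of $\mathcal F$, including $0$, and finitely many times $0=t_0<\dots<t_k=T$. Apply Lemma 7 in $\mathcal H_0$ successively on the slabs $(t_{j-1},t_j)\times\Omega$, with the fields $w+d$ and with
$$v^-=v(t_{j-1}),\qquad v^+=v(t_j),\qquad u^-=\tilde u(t_{j-1}).$$
Its hypothesis is the dissipativity of $\mathcal F$. The lemma defines $z$ on the slab, and we set $\tilde u(t_j)=u^+$. Put $\tilde u=0$ at all other times, and $\kappa=\frac12\|\tilde u\|^2$. Summing over slabs gives (14) for the chosen members and times.

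Taking $(w,v)=0$ and $r=0$, and using (9), we get $I(z)\le C$ and $\kappa\le C$. The constant $C$ does not depend on the finite choices. So all these triples lie in
$$\{I\le C\}\times\prod_{0<t\le T}\big\{(\tilde u,\kappa)\in\mathcal H_0\times\mathbb R:\ \tfrac12\|\tilde u\|^2\le\kappa\le C\big\}.$$
This set is compact in the product of the weak topologies. By Lemma 6, each condition (14) defines a closed subset of it. We have just shown that these subsets have the finite intersection property. Hence one triple satisfies all the conditions.

*Step 3: maximality.* Put
$$\hat u(t)=\tilde u(t)+\big(2\kappa(t)-\|\tilde u(t)\|^2\big)^{1/2}\nu .$$
Then $\hat u(0)=u_0$. Since $v(t)\in\mathcal H_0$, the expression in parentheses in (14) equals $\frac12\|\hat u-v\|^2$. With $\hat{\mathbf y}=(z-d,\hat u)$, (14) becomes
$$\int_{\Omega_t\setminus\Omega_r}(P-q)(z)+Q_t(\hat{\mathbf y}-\mathbf w)\le Q_r(\hat{\mathbf y}-\mathbf w)\qquad(\mathbf w\in\mathcal F).$$
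So $\mathcal F\cup\{\hat{\mathbf y}\}$ is dissipative, and $\hat{\mathbf y}\in\mathcal F$ by maximality. Taking $\mathbf w=\hat{\mathbf y}$, $r=0$ and $t=T$ gives $\delta(z)=0$.

Finally, let $u$ be the orthogonal projection of $\hat u$ onto $H$. The projection does not increase distances, and it fixes all initial values and all paths in $\mathcal T$. Thus (13) follows from the dissipativity of $\mathcal F$. ∎

**Proof of Theorem 3.** By the Poincaré and Korn inequalities, $\|D\cdot\|_{L^p}$ is an equivalent norm on $V_p$. In both settings, finite-energy pairs have $e\in L^p$, and $L^{p'}\subset\mathcal E_2$.

Let $\mathcal T$ consist of the paths $\boldsymbol\ell=((D\varphi,\psi),\varphi)$, where $\varphi(t)=\varphi_0+t\varphi_1$ with $\varphi_0,\varphi_1\in\mathcal V$, and $\psi\in L^{p'}(\Omega)$ satisfies
$$\int_\Omega\varphi_1\cdot\chi+\int_\Omega\psi\cdot D\chi=0\qquad(\chi\in V_p). \tag{15}$$
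For each $\varphi_1$ such a $\psi$ exists, by the Hahn–Banach theorem. The set $\mathcal T$ is a vector space, and by (15) $Q_t(\boldsymbol\ell)$ is constant in $t$. So $\mathcal T$ is dissipative.

Apply Proposition 8 with $d=(0,f)$, and write $z=(e,s)$. Taking $\mathbf w=0$ in (13) shows that $u$ is bounded in $H$. Taking $\mathbf w=\lambda\boldsymbol\ell$ for all real $\lambda$ gives
$$\int_{\Omega_t}\big(e\cdot\psi+(s-f)\cdot D\varphi\big)+\langle u(t),\varphi(t)\rangle=\langle u_0,\varphi_0\rangle. \tag{16}$$
With $\varphi_1=0$ and $\psi=0$, this is (5). In particular, $u$ is weakly continuous.

It remains to show that $e=Du$. Put $\bar e(t)=\int_0^te$ and $\bar u(t)=\int_0^tu$. Take $\varphi_0=0$ in (16) and integrate by parts in time, using (5) with $\chi=\varphi_1$. This gives
$$\int_\Omega\bar e(t)\cdot\psi+\langle\bar u(t),\varphi_1\rangle=0 .$$
The case $\varphi_1=0$ and the Hahn–Banach theorem show that $\bar e(t)=Dv(t)$ for some $v(t)\in V_p$. By (15), it follows that $\int_\Omega(\bar u(t)-v(t))\cdot\varphi_1=0$ for all $\varphi_1\in\mathcal V$. Hence $\bar u(t)=v(t)$. In the fluid setting this last step uses $V_p\subset H$.

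Differentiating in $t$ gives $u\in L^p(0,T;V_p)$ and $e=Du$. Now (6) and (7) are instances of (13). ∎

## 6. The convective term

**Proof of Theorem 4.** Note that $p\ge2$. Fix $u_0$ and $f$. For symmetric $g\in L^{p'}(\Omega_T)$, let $U(g)$ be the velocity that Theorem 3 assigns to $(u_0,f+g)$.

By (6), (C), the lower bound on $e\cdot s$ and Young's inequality, $u=U(g)$ and its stress satisfy
$$\sup_t\|u(t)\|^2+\|Du\|_{L^p}^p+\|s\|_{L^1}\le C\big(1+\|g\|_{L^{p'}}^{p'}\big). \tag{17}$$
If $\int_{\Omega_t}g\cdot Du=0$ for all $t$, the right side can be replaced by a constant independent of $g$. By (7) and monotonicity,
$$\tfrac12\|U(g)(t)-U(g')(t)\|^2\le\int_{\Omega_t}(g-g')\cdot D\big(U(g)-U(g')\big). \tag{18}$$
Together, (17) and (18) show that $U:L^{p'}\to L^2(0,T;H)$ is continuous.

The map $U$ also sends bounded sets to relatively compact sets. To see this, let $Z$ be the closure of $\mathcal V$ in $W^{j,2}$, with $j>1+n/2$. Then $V_p\subset H\subset Z^*$, and the first embedding is compact. For bounded $g$, (5) and (17) bound $u$ in $L^2(0,T;V_p)$ and $\partial_tu$ in $L^1(0,T;Z^*)$. Such a family is relatively compact in $L^2(0,T;H)$ by the Aubin–Lions–Simon lemma [23, Corollary 4].

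Let
$$g_k(v)=\frac{v\otimes v}{1+|v|^2/k}.$$
This function is bounded and continuous. Schauder's theorem in $L^2(0,T;H)$ therefore gives $u_k=U(g_k(u_k))$.

For $v\in\mathcal V$ we have $g_k(v)\cdot Dv=\operatorname{div}\big(\tfrac k2\log(1+|v|^2/k)\,v\big)$. By density,
$$\int_\Omega g_k(v)\cdot Dv=0\qquad(v\in V_p). \tag{19}$$
So $(u_k)$ is bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$. By the parabolic embedding [14, Chapter I], it is bounded in $L^{p(n+2)/n}(\Omega_T)$.

The assumption on $p$ says exactly that $p(n+2)/n\ge2p'$. Hence $g_k(u_k)$ is bounded in $L^{p'}$. Along a subsequence,
$$u_k\to u\ \text{ in }L^2\text{ and a.e.},\qquad Du_k\rightharpoonup Du\ \text{ in }L^p,\qquad g_k(u_k)\rightharpoonup g:=u\otimes u\ \text{ in }L^{p'}.$$
Applying (19) to $u(t)$ and using dominated convergence gives $\int_{\Omega_t}g\cdot Du=0$ for all $t$.

Let $v=U(g)$. By (18) and (19), for every $t$,
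$$\tfrac12\|u_k(t)-v(t)\|^2\le-\int_{\Omega_t}g\cdot Du_k-\int_{\Omega_t}\big(g_k(u_k)-g\big)\cdot Dv\longrightarrow0 .$$
Thus $u=U(u\otimes u)$. The equation and the energy inequality now follow from (5) and (6) for the datum $f+u\otimes u$. ∎

## 7. The energy identity can fail

**Proposition 9.** On the unit disc $\Omega\subset\mathbb R^2$ there are a strictly monotone scalar operator $A$ satisfying (1), a Lipschitz function $u_0$ and a bounded field $f$ with the following property. The equation $\operatorname{div}(A(x,\nabla u)-f)=0$ has exactly one finite-energy distributional solution $u\in u_0+W_0^{1,1}$, and this solution satisfies
$$\int_\Omega\big(A(x,\nabla u)-f\big)\cdot\nabla(u-u_0)=-\frac{\pi^2}4 .$$

*Proof.* We use Zhikov's checkerboard geometry [25]. Let $(r,\theta)$ be polar coordinates and let $e_r$ be the radial unit vector. Put $\Sigma_\pm=\Omega\cap\{\pm x_1>|x_2|\}$ and $\Sigma=\Sigma_+\cup\Sigma_-$.

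*The operator.* Define
$$\alpha_r(t)=\frac{\min(t,1)}r+(t-1)_+ .$$
On $\Sigma$, let $A(x,\xi)=\alpha_r(|\xi|)\,\xi/|\xi|$. Off $\Sigma$, let $A(x,\cdot)$ be the inverse of this map.

Then $A=\nabla_\xi M$ for a strictly convex N-function $M$, so (1) holds with $c=1$. Since $t\le\alpha_r(t)\le t+1/r$, both $M$ and $M^*$ are at most $|\xi|^2+|\xi|/r$. They are therefore integrable in $x$.

*A solution.* Let $\chi(\theta)$ be continuous and periodic, equal to $\pm\pi/4$ on $\Sigma_\pm$, and affine on the two remaining arcs, where $|\chi'|=1$. Put
$$u_*=\Big(1+\frac{4r}\pi\Big)\chi,\qquad u_0=\Big(1+\frac4\pi\Big)r\chi,\qquad s_*=A(x,\nabla u_*).$$
Then $u_*\in u_0+W^{1,1}_0$. On $\Sigma_\pm$ we have $\nabla u_*=\pm e_r$ and $s_*=\pm e_r/r$. Off $\Sigma$ we have $|\nabla u_*|\le1/r+3$, so $|s_*|\le4$. In particular, $u_*$ has finite energy.

Let $f=s_*1_{\Omega\setminus\Sigma}$. The field $s_*-f$ is divergence-free, because the fluxes from the origin into $\Sigma_+$ and $\Sigma_-$ cancel. Since $\partial_r(u_*-u_0)=\mp\pi/4$ on $\Sigma_\pm$, the integral in the statement equals $-\pi^2/4$ for $u=u_*$.

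*Uniqueness.* Let $u$ be any finite-energy solution, and let $s=A(x,\nabla u)$. The form of $\alpha_r$ shows that $\nabla u$ and $s$ are square integrable away from the origin. It also shows that
$$\frac{|\nabla u|}r+\Big(|s|-\frac1r\Big)_+^2\in L^1(\Sigma),\qquad\frac{|s|}r+\Big(|\nabla u|-\frac1r\Big)_+^2\in L^1(\Omega\setminus\Sigma).$$

Put $\phi=u_*-u$ and $\tau=s_*-s$. Since $\operatorname{div}\tau=0$, for a.e. $\rho$ we have
$$\int_{r=\rho}\tau\cdot e_r=0,\qquad\int_{r>\rho}\tau\cdot\nabla\phi=-\int_{r=\rho}\phi\,\tau\cdot e_r. \tag{20}$$

Split the circle $\{r=\rho\}$ into the arcs $C_\pm\subset\Sigma_\pm$ and the remainder $C_0$. For any integrable $\omega\ge0$, the essential lower limit of $\rho\int_{r=\rho}\omega$ as $\rho\to0$ is zero. Using also the Cauchy–Schwarz inequality, we find radii $\rho\to0$ for which (20) holds, $u$ is absolutely continuous on the circle, and
$$\int_{C_+\cup C_-}\Big(|\nabla u|+\big(|s|-\tfrac1\rho\big)_+\Big)+\int_{C_0}\Big(|s|+\big(|\nabla u|-\tfrac1\rho\big)_+\Big)\longrightarrow0 .$$

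On these circles, $u$ has bounded oscillation. Moreover $u=c_\pm+o(1)$ on $C_\pm$, with constants $c_\pm$ depending on $\rho$, and
$$|c_+-c_-|\le\frac\pi2+o(1),\qquad\int_{C_\pm}|s|\le\frac\pi2+o(1),\qquad\int_{C_0}|\tau|=o(1).$$
By the first identity in (20), we may subtract the constant $-\pi/4-c_-$ from $\phi$ in the boundary integral. This gives
$$\int_{r=\rho}\phi\,\tau\cdot e_r=\Big(\frac\pi2-(c_+-c_-)\Big)\Big(\frac\pi2-\int_{C_+}s\cdot e_r\Big)+o(1).$$
Both factors are bounded, and both have nonnegative lower limit. By (20), $\int_\Omega\tau\cdot\nabla\phi\le0$. Strict monotonicity then gives $u=u_*$. ∎

In this example $\alpha_r$ is concave, so $M$ satisfies Δ₂ on $\Sigma$ and $M^*$ satisfies Δ₂ on the rest of the disc. Even so, the inequality in Corollary 2(a) cannot be replaced by an equality, however the solution is chosen.
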